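\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,geometry,hyperref}
\setenumerate{label={\normalfont(\roman*)}}
\let\setminus=\smallsetminus
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\vS}{\vec S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\interior}{int}
\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of tangle-tree duality in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C83, 05C63, 05C40, 05C05}
\keywords{Tangle-tree duality, infinite graphs, tree-decomposition, compactness.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Albrechtsen's tangle-tree duality theorem for infinite graphs, including its general version for $\cF$-tangles.
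\end{abstract}

\maketitle

\section{Introduction}

If a graph cannot be cut up along small separators in a tree-like way, then it must be highly cohesive somewhere. \emph{Tangles}, which go back to Robertson and Seymour \cite{GMX}, make this principle exact. A $k$-tangle declares one side of each separation of order $<k$ to be small, in such a way that three small sides never cover the graph. Its counterpart is an \emph{$S_k$-tree over $\cT^*$}, a tree of such separations in which at most three of them point to any node, and their small sides do cover the graph. (All definitions are given in Sections~\ref{sec:prelims} and~\ref{sec:ends}.) In the formulation of Diestel and Oum \cite{DOgraphs}, the duality is as follows.

\begin{mainresult}[\cite{GMX}]\label{thm:finite}
A finite graph has either a $k$-tangle or an $S_k$-tree over $\cT^*$, but not both.
\end{mainresult}

Infinite graphs have tangles that say nothing about cohesion \cite{EndsTangles}. Some point to a thin end; others, the non-principal ones, come from ultrafilters on the components left by a small vertex set. Albrechtsen showed that the duality survives once these are disregarded. The trees must then be allowed nodes of infinite degree with fewer than $k$ vertices in their bag, whose stars form the set $\cU_k^\infty$. They must also be \emph{weakly exhaustive}, which means that no vertex is pushed along a ray of the tree for ever.

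\begin{mainresult}[{\cite[Theorem~4]{Alb}}]\label{thm:main}
Let $G$ be an arbitrary graph and $k\geq1$ an integer. Then precisely one of the following is true:
\begin{enumerate}
\item Some principal $k$-tangle in $G$ is induced by no end of combined degree $<k$.
\item Some $S_k$-tree of $G$ over $\cT^*\cup\cU_k^\infty$ is weakly exhaustive.
\end{enumerate}
\end{mainresult}

\noindent She proved the same with any finitely bounded, nice set $\cF$ of stars in place of $\cT^*$, and so shall we (Theorem~\ref{thm:general}).
\medskip

The proof in \cite{Alb} starts from a tree-decomposition into finite parts that displays all ends and critical vertex sets, which is supplied by a separate paper of Albrechtsen, Jacobs, Knappe and Pitz \cite{AJKP}. It then refines each part by the abstract duality theorem of \cite{DOabstract}. This requires a theory of `robust' separations, across which tangles of finite subsystems can be extended. Our proof needs none of this, and it does not assume Theorem~\ref{thm:finite}. It uses only Zorn's lemma, Menger's theorem, and the fact that infinite, connected, locally finite graphs contain rays.

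There are two steps. In the first we fix a finite set $Z$ of vertices, and ask only for a tree that decomposes $G$ around $Z$, leaving pieces that avoid $Z$ undecomposed. The finite duality argument yields either such a tree or a tangle with no small side that includes $Z$. Such a tangle is as in (i), so we may assume that there is a tree for every $Z$.

These trees need not be compatible, and the second step extracts a single tree from them greedily. Suppose that a connected set $C$ remains to be decomposed, and that for arbitrarily large $Z$ its neighbourhood $N(C)$ lies in a separator of one of the trees. As the next bag we take a \emph{maximal} set $X$ between $N(C)$ and $C\cup N(C)$ which, for arbitrarily large $Z$, lies in a bag next to such a separator. Its maximality implies that $X$ meets $C$, and that the components of $C\setminus X$ inherit our assumption on $C$. The resulting tree is automatically weakly exhaustive.

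Both steps have precedents. The first combines the choice of an undecided separation of least order, as in \cite{GMX}, with the shifting technique of Diestel and Oum \cite{DOabstract} and an extremal family of leaves as in Mazoit's proof of tree-width duality \cite{Mazoit}. The second is modelled on Thomas's compactness theorem for tree-width \cite{Thomas} and Thomassen's proof of it \cite{Thomassen}; see also \cite{KrizThomas}. Our sets $X$ play the role of the maximal cliques of a chordal supergraph, and the recursion on $C$ resembles that of Bouchitt\'e and Todinca \cite{BT}. Refining stars by $S_k$-trees is an idea of Erde \cite{Erde} that is also used in \cite{Alb}. We do not reprove the results on trees of tangles for which \cite{Alb} also uses its machinery.
\medskip

Section~\ref{sec:prelims} collects definitions and basic facts, and Section~\ref{sec:ends} contains two known lemmas about ends, with proofs. In Section~\ref{sec:refining} we show how to turn a bag into a piece of an $S_k$-tree. The two steps above are carried out in Section~\ref{sec:duality}.

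\section{Preliminaries}\label{sec:prelims}

For general terminology see \cite{Diestel}. Throughout, $G$ is a graph with vertex set $V$, and $k\geq1$ is an integer.

\subsection{Infinite graphs}

A set $C\subseteq V$ is \emph{connected} if it is non-empty and $G[C]$ is connected. We treat components as vertex sets, and write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A \emph{flap} is a connected set $C$ with $|N(C)|<k$. A variant of the next lemma occurs in \cite[Section~6]{Alb}.

\begin{lemma}\label{lem:flaps}
Every infinite sequence $C_1\supsetneq C_2\supsetneq\dots$ of flaps has empty intersection.
\end{lemma}

\begin{proof}
Suppose that $D:=\bigcap_i C_i\neq\emptyset$. Each vertex of $N(D)$ lies in $N(C_i)$ for all large $i$. Hence $|N(D)|<k$, and some $C_i$ avoids $N(D)$. As $C_i$ is connected, $C_i=D\subseteq C_{i+1}$, a contradiction.
\end{proof}

\subsection{Separations}

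All our separations are oriented. Thus, a \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ such that no edge joins its \emph{strict small side} $A\setminus B$ to its \emph{strict big side} $B\setminus A$. Its \emph{small side} is $A$, its \emph{separator} is $A\cap B$, its \emph{order} is $|s|:=|A\cap B|$, and its \emph{inverse} is $s^*:=(B,A)$. The separations of order $<k$ form the set $\vS_k$. If $Y$ and $U$ are disjoint and $N(U)\subseteq Y$, we write
\[
[Y,U]:=(Y\cup U,\;V\setminus U)
\]
for the separation with separator $Y$ and strict small side $U$. For a flap $C$ let $s_C:=[N(C),C]$.

For $r=(A,B)$ and $s=(C,D)$ put $r\leq s$ if $A\subseteq C$ and $B\supseteq D$. Supremum and infimum are given by $r\vee s=(A\cup C,B\cap D)$ and $r\wedge s=(A\cap C,B\cup D)$. They satisfy $(r\vee s)^*=r^*\wedge s^*$ and \emph{submodularity}, $|r\vee s|+|r\wedge s|\leq|r|+|s|$. Note that $r\leq r^*$ if and only if $B=V$. An increasing sequence of separations is \emph{weakly exhaustive} if no vertex lies in all their strict big sides.

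A \emph{star} is a set $\sigma\subseteq\vS_k$ with $r\leq s^*$ for all distinct $r,s\in\sigma$.\footnote{In \cite{Alb} the separation $(V,V)$ is excluded from stars. This makes no difference if $|V|\geq k$. For smaller graphs we admit it, as condition (N1) below requires.} Its \emph{interior} is $\interior(\sigma):=\bigcap_{(A,B)\in\sigma}B$. The separators of $\sigma$ lie in its interior, and its strict small sides partition $V\setminus\interior(\sigma)$. Consequently,
\begin{equation}\label{eq:star}
\text{every connected set that avoids $\interior(\sigma)$ lies in a strict small side of $\sigma$.}
\end{equation}
We say that $\sigma$ \emph{holds} a set $Y$ if $Y$ is included in one of its separators. Let $\cU_k$ be the set of stars whose interior has size $<k$, and $\cU_k^\infty$ the set of infinite stars in $\cU_k$.

\subsection{Tangles}

An \emph{orientation} is a set $\tau\subseteq\vS_k$ that contains exactly one element of each set $\{s,s^*\}\subseteq\vS_k$. It is a \emph{$k$-tangle} if no three (not necessarily distinct) small sides $A_1,A_2,A_3$ of its elements \emph{cover} $G$, in the sense that $G[A_1]\cup G[A_2]\cup G[A_3]=G$. It is \emph{principal} if, whenever $|X|<k$, it contains $[X,K]^*$ for some component $K$ of $G-X$. It is \emph{consistent} if there are no $r<s$ with $r\neq s^*$ and $r^*,s\in\tau$.

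Given a set $\cF$ of stars, an \emph{$\cF$-tangle} is a consistent orientation with no subset in $\cF$. We write $\cT^*$ for the set of stars with at most three elements whose small sides cover $G$.

\subsection{Nice sets of stars}

For $r,s\in\vS_k$, we say that $s$ \emph{emulates} $r$ if $r\leq s$ and $y\vee s\in\vS_k$ for all $y\in\vS_k$ with $y\geq r$. A set $\cF$ of stars is \emph{finitely bounded} if the sizes of their interiors have a common finite bound. It is \emph{nice} if it satisfies the following conditions.
\begin{enumerate}[label=(N\arabic*)]
\item $\{(V,X)\}\in\cF$ whenever $|X|<k$.
\item $\cF$ contains every star in $\cU_k$ of the form $\{r,\;r^*\wedge s,\;r^*\wedge s^*\}$ with $r,s\in\vS_k$.
\item Suppose that $s$ emulates $r$, and that $\sigma\in\cF$ contains some $u\geq r$ but does not contain $r^*$. Then $\cF$ contains the \emph{shift} $\{u\vee s\}\cup\{u'\wedge s^*:u'\in\sigma\setminus\{u\}\}$ of $\sigma$.
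\end{enumerate}
The definition in \cite{Alb} demands (N3) even for $r$ of order up to $2k-2$, so sets that are nice there are nice here.

If $\cF$ is nice, every $\cF$-tangle $\tau$ is \emph{down-closed}: it contains every $r\in\vS_k$ with $r\leq s$ for some $s\in\tau$. Indeed, consistency leaves only the exception $r=s^*$, and then $s$ has the form $(V,X)$, contrary to (N1).

The following lemma is essentially from \cite[Section~4]{DOgraphs}.

\begin{lemma}\label{lem:T}
The set $\cT^*$ is finitely bounded and nice, and the $\cT^*$-tangles are the $k$-tangles.
\end{lemma}

\begin{proof}
The interior of a star in $\cT^*$ is the union of its separators, so it has size at most $3k-3$. Conditions (N1) and (N2) are clear. In (N3), every $u'$ satisfies $u'^*\geq u\geq r$, so the elements of the shift have order $<k$. They form a star, since $u'\wedge s^*\leq u'$ and $u'\wedge s^*\leq(u\vee s)^*$. If $s=(C,D)$, their small sides cover $G[C]$ and every $G[A\cap D]$ with $(A,B)\in\sigma$, and hence $G$.

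Clearly, $k$-tangles are $\cT^*$-tangles. Conversely, suppose that a $\cT^*$-tangle $\tau$ contains $s_1,s_2,s_3$ whose small sides cover $G$. By submodularity, one of $s_1\wedge s_2^*$ and $s_2\wedge s_1^*$ has order $<k$, say the first. Replace $s_1$ with it. The three separations still lie in $\tau$, their small sides still cover $G$, and now $s_1\leq s_2^*$. Do the same for the other two pairs. As separations only decrease, the relations obtained earlier persist. We end with a subset of $\tau$ in $\cT^*$, a contradiction.
\end{proof}

\emph{From now on, $\cF$ is a finitely bounded, nice set of stars.}

\subsection{\texorpdfstring{$S_k$}{Sk}-trees}

An \emph{$S_k$-tree} is a tree $T$ with a labelling $\alpha$ of its oriented edges by elements of $\vS_k$ such that $\alpha(t,t')=\alpha(t',t)^*$, and $\alpha(t',t)\leq\alpha(t,t'')$ for distinct neighbours $t',t''$ of $t$. The star \emph{at} a node $t$ is $\sigma_t:=\{\alpha(t',t):t't\in E(T)\}$. The tree is \emph{over} a set of stars if that set contains every $\sigma_t$. It is \emph{weakly exhaustive} if the sequence of labels along each of its rays is. The \emph{leaf separation} of a leaf $x$ with neighbour $t$ is $\alpha(x,t)$.

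Suppose that two $S_k$-trees have leaves $x$ and $x'$ with leaf separations $s$ and $s^*$. We \emph{glue} the trees along these leaves by deleting $x$ and $x'$ and joining their neighbours $t$ and $t'$ by an edge with $\alpha(t',t):=s$. The result is an $S_k$-tree in which every remaining node keeps its star.

A \emph{refinement} of a star $\rho$ is a rayless $S_k$-tree with pairwise non-adjacent \emph{marked} leaves, one with leaf separation $r$ for each $r\in\rho$, such that $\sigma_t\in\cF\cup\cU_k^\infty$ for all unmarked nodes $t$.

\begin{lemma}\label{lem:small}
Every star $\rho\in\cU_k$ has a refinement. If $\rho$ is finite, then no $\cF$-tangle includes $\rho$.
\end{lemma}

\begin{proof}
If $\rho$ is infinite, take one node with star $\rho$, surrounded by marked leaves. Now let $\rho=\{[Y_i,U_i]:1\leq i\leq n\}$ and $X:=\interior(\rho)$. Take a path $t_0\dots t_{n+1}$ with
\[
\alpha(t_i,t_{i+1}):=[X,\,U_1\cup\dots\cup U_i]\qquad(0\leq i\leq n),
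\]
and for $1\leq i\leq n$ attach to $t_i$ a marked leaf with leaf separation $[Y_i,U_i]$. The stars at $t_0$ and $t_{n+1}$ are $\{(V,X)\}\in\cF$. The star at any other $t_i$ has interior $X$ and is as in (N2), with $r=\alpha(t_{i-1},t_i)$ and $s=[Y_i,U_i]=r^*\wedge s$. So this is a refinement. An $\cF$-tangle including $\rho$ would, by induction on $i$, contain every $\alpha(t_i,t_{i+1})$. But the last of these is $(V,X)$.
\end{proof}

\section{Ends and tangles}\label{sec:ends}

An \emph{end} $\eps$ of $G$ is a class of rays, two rays being equivalent if no finite set of vertices separates tails of them. Let $\tau_\eps$ be the set of finite-order separations whose strict big side contains a tail of every ray in $\eps$. An orientation $\tau$ is \emph{induced} by $\eps$ if $\tau\subseteq\tau_\eps$. A vertex \emph{dominates} $\eps$ if it lies in no strict small side of $\tau_\eps$. The \emph{combined degree} $\Delta(\eps)$ is the number of dominating vertices plus the maximum number of disjoint rays in $\eps$.

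Our first lemma (cf.\ \cite[Lemma~5.1]{Alb}) will show that the two alternatives exclude each other.

\begin{lemma}\label{lem:easy}
Let $\tau$ be a principal $\cF$-tangle. Then $\tau$ has no subset in $\cU_k$. If $\tau$ contains a weakly exhaustive increasing sequence, then it is induced by an end of combined degree $<k$.
\end{lemma}

\begin{proof}
Whenever $|X|<k$, fix a component $K_X$ of $G-X$ with $[X,K_X]^*\in\tau$. Then
\begin{equation}\label{eq:big}
\text{no strict small side of $\tau$ includes $K_X$.}
\end{equation}
For otherwise $s_{K_X}\in\tau$, since $\tau$ is down-closed. Then $\tau$ includes the star $\{s_{K_X},[X,K_X]^*\}$ with interior $X$, contrary to Lemma~\ref{lem:small}. The first assertion follows from \eqref{eq:star} and \eqref{eq:big}.

Now let $(A_i,B_i)_{i\geq1}$ be a sequence as stated, and put $K_i:=K_{A_i\cap B_i}$. By \eqref{eq:big} we have $K_i\subseteq B_i\setminus A_i$, so $\bigcap_iK_i=\emptyset$. The set $K_{i+1}$ lies in a component of $G-(A_i\cap B_i)$, and by \eqref{eq:big} this is $K_i$. Pick vertices $v_i\in K_i$, and join $v_i$ to $v_{i+1}$ by a path in $K_i$. The union of these paths is infinite, connected and locally finite. It thus contains a ray, and this has a tail in every $K_i$. Let $\eps$ be its end. For every $(A,B)\in\tau$, some $K_i$ avoids $A\cap B$ and hence lies in $B\setminus A$ by \eqref{eq:big}. So $\eps$ induces $\tau$.

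If $\Delta(\eps)\geq k$, there are $d$ dominating vertices and $k-d$ disjoint rays in $\eps$ that avoid them, for some $d\leq k$. For large $i$, the set $A_i$ contains these vertices and the first vertices of these rays. Then $A_i\cap B_i$ contains the $d$ vertices and meets each of the rays, although it has size $<k$.
\end{proof}

The second lemma is a standard consequence of Menger's theorem; see \cite[Corollary~5.8]{GH}.

\begin{lemma}\label{lem:menger}
If $\Delta(\eps)<k$ and $Z\subseteq V$ is finite, then $Z\subseteq A$ for some $(A,B)\in\tau_\eps\cap\vS_k$.
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices dominating $\eps$, and $H:=G-D$. A \emph{region} is a connected set $C$ in $H$ with $N_H(C)$ finite that contains a tail of every ray in $\eps$. Given a finite set $W\subseteq V\setminus D$, each of its vertices lies in the strict small side of some separation in $\tau_\eps$. Deleting their separators from $H$, we find a region $C$ such that $C\cup N_H(C)$ avoids $W$.

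Starting with $X_0:=Z\setminus D$, choose regions $C_1,C_2,\dots$ with neighbourhoods $X_i:=N_H(C_i)$ so that $C_i\cup X_i$ avoids $X_{i-1}$ and, subject to this, $|X_i|$ is minimum. Let $i\geq1$. The connected set $C_{i+1}\cup X_{i+1}$ meets $C_i$ and avoids $X_i$, so it lies in $C_i$. If a finite set $Y$ separates $X_i$ from $X_{i+1}$ in $H$, then the component of $H-Y$ that is a region meets $C_{i+1}$, and hence cannot leave $C_i$. It was therefore a candidate for $C_i$, so $|Y|\geq|X_i|$. By Menger's theorem there are $|X_i|$ disjoint $X_i$--$X_{i+1}$ paths in $H$, and they lie in $(C_i\cup X_i)\setminus C_{i+1}$.

These paths combine to $|X_1|$ disjoint rays in $H$, each with a tail in every $C_i$. If $X_1\neq\emptyset$ then $\bigcap_iC_i=\emptyset$, because every $X_1$--$C_i$ path in $H$ meets the disjoint sets $X_1,\dots,X_i$. So every finite set misses some $C_i$, and the rays belong to $\eps$. Thus $|X_1|+|D|\leq\Delta(\eps)<k$, and $[X_1\cup D,C_1]^*$ is as required.
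\end{proof}

\section{Refining stars}\label{sec:refining}

The bags that we find will not be interiors of stars in $\cF$, but only subsets of them. The following lemma shows that this suffices. The idea is to move each component outside the bag into a small side that already contains its neighbourhood.

\begin{lemma}\label{lem:refine}
Let $\rho$ be a star. If some $\sigma\in\cF$ with $\interior(\rho)\subseteq\interior(\sigma)$ holds all the separators of $\rho$, then $\rho$ has a refinement.
\end{lemma}

\begin{proof}
The set $X:=\interior(\rho)$ is finite, and by Lemma~\ref{lem:small} we may assume that $|X|\geq k$. We first modify $\sigma$ so that every element of $\rho$ lies below some element of $\sigma$.

Let $Y$ be a separator of $\rho$, and let $U$ be the union of the strict small sides of the elements of $\rho$ with separator $Y$. Then $s:=[Y,U]$ emulates $r:=(Y,V)$, because $(A,B)\vee s=(A\cup U,B\setminus U)$ has order at most $|A\cap B|$ whenever $Y\subseteq A$. As $\sigma$ holds $Y$, it contains some $u\geq r$. It does not contain $r^*=(V,Y)$, since its interior has size at least $k$. By (N3) we may replace $\sigma$ with its shift. This turns $u=(A,B)$ into $(A\cup U,B\setminus U)\geq s$, and every other $(A',B')\in\sigma$ into $(A'\setminus U,B'\cup U)$. Only vertices of $U$ change sides. As $U$ avoids $X$, the new star still satisfies the hypothesis.

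Do this in turn for each of the finitely many separators $Y\subseteq X$ of $\rho$. The corresponding sets $U$ are disjoint, so no step undoes an earlier one. We can now assign each $r\in\rho$ to some $u\in\sigma$ with $r\leq u$.

For $u\in\sigma$, let $\rho_u$ be the star consisting of $u^*$ and the separations assigned to $u$. (The latter differ from $u^*$, since $u$ is not of the form $(V,Y)$.) A vertex in the strict small side of $u$ lies outside $X$, and hence in the strict small side of some $r\in\rho$. This $r$ is assigned to $u$, as the strict small sides of $\sigma$ are disjoint. So the interior of $\rho_u$ lies in the separator of $u$, and $\rho_u$ has a refinement by Lemma~\ref{lem:small}. Take one node with star $\sigma$, surrounded by leaves, and glue to the leaf for each $u\in\sigma$ a refinement of $\rho_u$ along its marked leaf for $u^*$. The result is a refinement of $\rho$.
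\end{proof}

\section{Tangle-tree duality in infinite graphs}\label{sec:duality}

We now prove the general form of the duality theorem.

\begin{mainresult}[{\cite[Theorem~7]{Alb}}]\label{thm:general}
Let $G$ be an arbitrary graph, $k\geq1$ an integer, and $\cF$ a finitely bounded, nice set of stars in $\vS_k$. Then precisely one of the following is true:
\begin{enumerate}
\item Some principal $\cF$-tangle is induced by no end of combined degree $<k$.
\item Some $S_k$-tree over $\cF\cup\cU_k^\infty$ is weakly exhaustive.
\end{enumerate}
\end{mainresult}

For $L\subseteq\vS_k$, an \emph{$L$-tree} is a rayless $S_k$-tree in which every node $t$ with $\sigma_t\notin\cF$ is a leaf whose leaf separation lies in $L$. For finite $Z\subseteq V$ put
\[
L_Z:=\{(A,B)\in\vS_k:Z\subseteq B\}.
\]
This set is down-closed and contains all separations $r\in\vS_k$ with $r\leq r^*$. The $L_Z$-trees are the trees that `decompose $G$ around $Z$'. Here is the first step of the proof.

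\begin{lemma}\label{lem:local}
If there is a finite set $Z\subseteq V$ for which no $L_Z$-tree exists, then \textup{(i)} of Theorem~\ref{thm:general} holds.
\end{lemma}

\begin{proof}
The leaf separations at distinct leaves of an $S_k$-tree have disjoint strict small sides, so at most $|Z|$ of them lie outside $L_Z$. By Zorn's lemma there is thus a maximal down-closed set $L\subseteq\vS_k$ with $L_Z\subseteq L$ for which no $L$-tree exists. This $L$ contains no separation together with its inverse, or else a single edge would form an $L$-tree. It has no subset in $\cF$, or else one node surrounded by leaves would form an $L$-tree. As $L$ is down-closed, it will be an $\cF$-tangle once we know that it is an orientation.

Suppose it is not, and choose $s\in\vS_k$ of least order with $s,s^*\notin L$. We shall find an $S_k$-tree that is an $L$-tree except for one leaf, whose leaf separation is $s$. By symmetry there is also such a tree for $s^*$, and gluing the two gives an $L$-tree, a contradiction.

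Let $L':=L\cup\{r\in\vS_k:r\leq s\}$. By the maximality of $L$ there is an $L'$-tree $(T,\alpha)$. It has a leaf $x$ whose leaf separation $r$ satisfies $r\notin L$ and $r\leq s$; in particular, $r\not\leq r^*$. Direct all edges away from $x$, so that all their labels are $\geq r$. We may assume that only the edge at $x$ is labelled $r$. Indeed, as $T$ is rayless, some edge labelled $r$ has no further such edge beyond it, and we can discard everything before that edge.

We claim that $s$ emulates $r$. Let $y\in\vS_k$ with $y\geq r$. Then $y\wedge s\geq r$ and $(y\wedge s)^*\geq s^*$, so neither of these lies in $L$. Hence $|y\wedge s|\geq|s|$ by the choice of $s$, and $|y\vee s|\leq|y|<k$ by submodularity.

Now replace the label $y$ of each directed edge with $y\vee s$, and hence the label $y^*$ of its reverse with $y^*\wedge s^*$. This yields an $S_k$-tree, in which $x$ has leaf separation $s$. Consider a node $t\neq x$.

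If $\sigma_t\in\cF$, let $u\geq r$ be the old label of the edge entering $t$. The other edges at $t$ contribute to $\sigma_t$ separations $u'\leq u^*\leq r^*$. Since $r\not\leq r^*$, none of these equals $u$, and $u\neq r^*$. None of them equals $r^*$ either, since only the edge at $x$ was labelled $r$. So the new star at $t$ is a shift of $\sigma_t$ as in (N3), and lies in $\cF$.

If $\sigma_t\notin\cF$, then $t$ is a leaf whose leaf separation $r'\in L'$ has become $r'\wedge s^*$. This lies in $L$, because either $r'\in L$ or $r'\wedge s^*\leq s\wedge s^*\in L_Z$. So we have found the desired tree, and $L$ is an $\cF$-tangle.

As $L_Z\subseteq L$, no small side of $L$ includes $Z$. By Lemma~\ref{lem:menger}, therefore, $L$ is induced by no end of combined degree $<k$. To see that $L$ is principal, let $|X|<k$. Let $K_1,\dots,K_n$ be the components of $G-X$ that meet $Z$, and $K_0$ the union of the others. By Lemma~\ref{lem:small}, the star $\{[X,K_i]:0\leq i\leq n\}$ is not included in $L$. Since $[X,K_0]\in L_Z$, we have $[X,K_i]^*\in L$ for some $i\geq1$.
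\end{proof}

For the second step, let $\cF_Z$ be the set of those stars in $\cF$ that occur at a node of some $L_Z$-tree. These sets shrink as $Z$ grows. Call a flap $C$ \emph{good} if, for every finite $Z\subseteq V$, some star in $\cF_Z$ holds $N(C)$.

\begin{lemma}\label{lem:step}
For every good flap $C$ there is a set $X$ with $N(C)\subsetneq X\subseteq C\cup N(C)$ such that all components of $G[C\setminus X]$ are good flaps, and the star
\[
\rho_C:=\{s_C^*\}\cup\{s_K:K\text{ is a component of }G[C\setminus X]\}
\]
has a refinement.
\end{lemma}

\begin{proof}
Call a set $X$ with $N(C)\subseteq X\subseteq C\cup N(C)$ \emph{admissible} if every $\cF_Z$ contains a \emph{witness} for $X$: a star that holds $N(C)$ and whose interior includes $X$. As $C$ is good, $N(C)$ is admissible. As $\cF$ is finitely bounded, there is a maximal admissible set $X$, and it is finite.

The neighbourhoods of the components of $G[C\setminus X]$ are subsets of $X$, so there are only finitely many of them. For each such neighbourhood $Y$ choose a finite connected set $W_Y\subseteq C\setminus X$ with $Y\subseteq N(W_Y)$. Let $W$ be the union of the sets $W_Y$. For each $w\in W$, the set $X\cup\{w\}$ has no witness in some $\cF_Z$. Let $Z_0$ be the union of $W$ and these finitely many sets $Z$. Then every witness $\sigma\in\cF_{Z_0}$ for $X$ has its interior disjoint from $W$. By \eqref{eq:star}, it follows for each $Y$ that
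\begin{equation}\label{eq:key}
\text{some $(A,B)\in\sigma$ satisfies $W_Y\subseteq A\setminus B$, and hence $Y\subseteq A\cap X\subseteq A\cap B$.}
\end{equation}
So $\sigma$ holds every $Y$. Since such a witness $\sigma$ exists in $\cF_{Z\cup Z_0}\subseteq\cF_Z$ for every finite $Z$, all components of $G[C\setminus X]$ are good flaps. Moreover, $\rho_C$ has interior $X$, and $\sigma$ holds all its separators. So $\rho_C$ has a refinement by Lemma~\ref{lem:refine}.

It remains to show that $X\neq N(C)$. Otherwise $C$ is the only component, and $Y=X$. Take an $L_{Z_0}$-tree $(T,\alpha)$ with a node $t$ such that $\sigma_t\in\cF$ is a witness for $X$. By \eqref{eq:key}, $t$ has a neighbour $t'$ such that $(A,B)=\alpha(t',t)$ satisfies $W\subseteq A\setminus B$ and $X\subseteq A\cap B$. As $\emptyset\neq W\subseteq Z_0$, we have $(A,B)\notin L_{Z_0}$, so $\sigma_{t'}\in\cF$. This star contains $(B,A)$, and is therefore again a witness for $X$. We can thus repeat the argument at $t'$. It does not lead back to $t$, because $W\not\subseteq B\setminus A$. Continuing in this way we find a ray in the rayless tree $T$, a contradiction.
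\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\emptyset\in\cF$ or $|V|<k$, there is no $\cF$-tangle, and a single node or a single edge labelled $(V,V)$, respectively, is a tree as in (ii). So assume that $\emptyset\notin\cF$ and $|V|\geq k$.

Let $(T,\alpha)$ be as in (ii), and let $\tau$ be a principal $\cF$-tangle. Direct each edge of $T$ so that its label lies in $\tau$. By Lemma~\ref{lem:easy}, $\tau$ includes no star $\sigma_t$, so every node has an outgoing edge. Hence $T$ contains a directed ray. Its labels form a weakly exhaustive increasing sequence in $\tau$, so $\tau$ is induced by an end of combined degree $<k$, again by Lemma~\ref{lem:easy}. Thus (i) fails.

Conversely, assume that (i) fails. By Lemma~\ref{lem:local} there is an $L_Z$-tree for every finite $Z$, and it has an edge since $\emptyset\notin\cF$. If $|Z|\geq k$, the two labels of this edge do not both lie in $L_Z$, so the star at one of its endvertices lies in $\cF$. Hence every $\cF_Z$ contains a non-empty star, which means that the components of $G$ are good flaps.

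Start with a refinement of the star $\{s_C:C\text{ is a component of }G\}\in\cU_k$, which exists by Lemma~\ref{lem:small}. Then proceed in rounds. At the start of a round, every marked leaf has leaf separation $s_C$ for some good flap $C$. Glue to this leaf a refinement of the star $\rho_C$ from Lemma~\ref{lem:step}, along its marked leaf for $s_C^*$. The new marked leaves have leaf separations $s_K$ for good flaps $K\subsetneq C$.

After $\omega$ rounds all marked leaves have disappeared, and we have an $S_k$-tree over $\cF\cup\cU_k^\infty$. Since refinements are rayless, every ray in this tree has a tail that passes through refinements from later and later rounds. Its labels thus include $s_{C_1}^*,s_{C_2}^*,\dots$ for some flaps $C_1\supsetneq C_2\supsetneq\dots$. These flaps are the strict big sides of those labels, so the tree is weakly exhaustive by Lemma~\ref{lem:flaps}.
\end{proof}

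\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:T}, this is the case $\cF=\cT^*$ of Theorem~\ref{thm:general}.
\end{proof}

We close by noting that the versions for countable and for locally finite graphs \cite[Theorems~2 and~3]{Alb} follow as well. If $G$ is countable, then so is every star in $\cU_k^\infty$. The construction in Lemma~\ref{lem:small} then applies to these stars too, with a ray $t_0t_1\dots$ in place of the path. The labels along this ray are weakly exhaustive, as the $U_i$ cover $V\setminus X$. So the tree in (ii) can be taken over $\cF$ alone. If $G$ is connected and locally finite, then no end is dominated and $G-X$ has only finitely many components for every finite $X$. Every $\cF$-tangle is then principal, by Lemma~\ref{lem:small}.

\end{document}
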